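# Besov spaces on open sets from one resolvent inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwabuchi, Matsuyama and Taniguchi constructed Besov spaces for Dirichlet Schrödinger operators on arbitrary open sets. We give a short, self-contained proof of their main theorem, including the spectral multiplier estimate on which it rests. Gaussian heat kernel bounds are replaced by a weighted $L^1$ inequality for the resolvent, obtained by testing the resolvent equation once. The proof allows a smallness constant four times the original one, and this constant cannot be increased.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a nonempty open set. We write $L^p=L^p(\Omega)$ and extend functions on $\Omega$ by zero. Throughout we assume:

**(A)** $V=V_+-W$, where $0\le V_+\in L^1_{\rm loc}(\Omega)$ and $W\ge0$ is in the Kato class of $\Omega$.

For $n\ge2$ the Kato condition is
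$$\lim_{r\to0}\ \sup_{y\in\Omega}\int_{|x-y|<r}k_n(x-y)W(x)\,dx=0,$$
where $k_2(x)=\log(1/|x|)$ and $k_n(x)=|x|^{2-n}$ for $n\ge3$. For $n=1$ it is $\sup_{y\in\Omega}\int_{|x-y|<1}W<\infty$. For the homogeneous spaces we also assume:

**(B)** $W=0$ if $n\le2$. If $n\ge3$, then
$$\sup_{y\in\Omega}\int\frac{W(x)}{|x-y|^{n-2}}\,dx<4\gamma_n,\qquad \gamma_n=\frac{\pi^{n/2}}{\Gamma(n/2-1)}.$$

Let $A$ be the self-adjoint operator of the form
$$a(u,v)=\int\nabla u\cdot\nabla\bar v+Vu\bar v,\qquad u,v\in Q=\{u\in H^1_0(\Omega):V_+^{1/2}u\in L^2\}.$$
We check in §3 that this form is closed and bounded below. Fix $\lambda_0$ with $A\ge-\lambda_0^2$.

A *dyadic partition* consists of functions $\phi_j(t)=\phi_0(2^{-j}t)$, $j\in\mathbb Z$, and a real $\psi\in C_c^\infty(\mathbb R)$ such that:

- $0\le\phi_0\in C_c^\infty(\mathbb R)$ is supported in $[1/2,2]$, and $\sum_{j\in\mathbb Z}\phi_j=1$ on $(0,\infty)$;
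- $\psi=1$ on $[-\lambda_0^2,0]$, and $\psi(t^2)+\sum_{j\ge1}\phi_j(t)=1$ for $t\ge0$.

We set $\phi_j(\sqrt\mu)=0$ for $\mu\le0$, and treat two cases together.

- **Inhomogeneous case:** $J=\{0,1,2,\dots\}$, $P_0=\psi(A)$, and $P_j=\phi_j(\sqrt A)$ for $j\ge1$.
- **Homogeneous case:** $J=\mathbb Z$, and $P_j=\phi_j(\sqrt A)$ for all $j$.

Define
$$\mathcal X=\{g:\ A^Mg\in L^1\cap\mathcal D(A)\text{ for all integers }M\ge0\},$$
$$|g|_M=\|g\|_1+\sup_{j\in J}2^{M|j|}\|P_jg\|_1 .$$
The test space $\mathcal T$ is $\mathcal X$ in the inhomogeneous case, and $\mathcal Z=\{g\in\mathcal X:|g|_M<\infty\text{ for all }M\}$ in the homogeneous case. It carries the norms $|\cdot|_M$. Let $\mathcal T'$ be the space of continuous antilinear functionals on $\mathcal T$, with pointwise convergence. A function $f$ acts by $\langle f,g\rangle=\int f\bar g$. Finally, put
$$B=\{f\in\mathcal T':\|f\|_B<\infty\},\qquad \|f\|_B=\big\|\big(2^{sj}\|P_jf\|_p\big)_{j\in J}\big\|_{\ell^q}.$$
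Here $P_jf$ is defined by transposition. It is identified with a function in (12) below.

These are the spaces $\mathcal X_V(\Omega)$, $\mathcal Z_V(\Omega)$, $B^s_{p,q}(A_V)$ and $\dot B^s_{p,q}(A_V)$ of [1]. In the inhomogeneous case, [1] omits $j=0$ from the supremum in $|g|_M$ and puts $\|P_0f\|_p$ outside the $\ell^q$ norm. This gives equivalent norms, since $P_0$ will be shown to be bounded on $L^1$.

**Theorem.** *Assume* (A), *and in the homogeneous case also* (B). *Let $s\in\mathbb R$ and $1\le p,q\le\infty$. Then:*

1. *$B$ is independent of the dyadic partition, up to equivalence of norms;*
2. *$\mathcal T\hookrightarrow B\hookrightarrow\mathcal T'$ continuously;*
3. *$B$ is a Banach space.*

This contains all of [1, Theorem 2.5], which assumes (B) with $\gamma_n$ in place of $4\gamma_n$.

## 2. Earlier proofs and what is new

The main difficulty is to prove $\sup_j\|P_j\|_{L^1\to L^1}<\infty$.

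The original proof [1] takes this estimate from a companion work, published in full as [2]. It first obtains Gaussian bounds for the kernel of $e^{-tA}$, using semigroup comparison and results such as [4]. It then follows Jensen and Nakamura [3], with amalgam spaces and iterated commutators.

The shortest alternative I know keeps the Gaussian bound and applies the weighted kernel estimates of Hebisch [5] or Duong, Ouhabaz and Sikora [6]. See [7] for a recent use of that method. There are also multiplier theorems that assume finite propagation speed and resolvent-type bounds [8], or off-diagonal bounds for a bounded operator [9]. Each of these routes needs a separate proof that its hypotheses hold for a singular potential of either sign on an arbitrary open set.

The present proof makes two simplifications.

- **The heat kernel stage is removed.** Lemma 2 bounds the resolvent on exponentially weighted $L^1$ spaces directly from the definition of $A$, and gives $L^1$–$L^\infty$ smoothing at the same time. A power series then yields the multiplier estimate. No estimate for $e^{-tA}$, wave propagation, commutators or amalgam spaces is needed.
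- **The function space argument is shorter.** In both cases, one operator gives the embedding into $\mathcal T'$ and the completeness of $B$. Unlike [1], we need no completeness property of $\mathcal T$ or $\mathcal T'$.

The individual devices are classical. What is new is their combination into a direct proof. The test function in Lemma 2 is that of Kato's inequality [10]. Lemma 1 and the absorption of $W$ in $L^1$ are standard Kato class ideas [11, 12]. The growth argument in Proposition 3 belongs to the functional calculus of Dixmier, Hulanicki and Hebisch [13, 14, 5], and exponentiating the resolvent appears in [3]. The retraction in §6 is standard on $\mathbb R^n$ [15, §6.4]. The threshold $4\gamma_n$ is an improvement on [1], but it is already known for Gaussian bounds on $\mathbb R^3$; see the introduction of [16].

We quote only textbook facts: the spectral theorem, the representation of closed forms, the Sobolev chain rule, basic Fourier analysis, $L^p$ duality and the Riesz–Thorin theorem. Constants $C$ never depend on $\lambda$, $j$, $t$, the weight $w$, or the functions being estimated.

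## 3. The hypotheses on the potential

For $\lambda>0$, the convolution kernel of $(\lambda^2-\Delta)^{-1}$ on $\mathbb R^n$ is
$$G_\lambda(x)=\int_0^\infty(4\pi t)^{-n/2}e^{-\lambda^2t-|x|^2/4t}\,dt .$$
It decreases in $\lambda$ and in $|x|$. For $n=1$ it equals $e^{-\lambda|x|}/2\lambda$. For $n=2$ we have $G_1\le Ck_2$ on $|x|<1/2$. For $n\ge3$ we have $G_\lambda\le G_0=k_n/(4\gamma_n)$.

Let $n'=n/(n-1)$, with $n'=\infty$ if $n=1$. Minkowski's inequality gives
$$\|G_\lambda\|_{L^1(\mathbb R^n)}=\lambda^{-2},\qquad \|G_\lambda\|_{L^{n'}(\mathbb R^n)}\le C\int_0^\infty t^{-1/2}e^{-\lambda^2t}dt\le C\lambda^{-1}.\tag{1}$$
For $0<\varepsilon<1$, the inequality $\lambda|x|\le\lambda^2t+|x|^2/4t$ and the substitution $t=(1-\varepsilon)\tau$ give
$$e^{\varepsilon\lambda|x|}G_\lambda(x)\le(1-\varepsilon)^{1-n/2}G_{(1-\varepsilon)\lambda}(x).\tag{2}$$

**Lemma 1.** *There are $\varepsilon,\theta\in(0,1)$ and $\lambda_*\ge0$, with $\lambda_*=0$ under* (B), *such that for all $\lambda>\lambda_*$,*
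$$\sup_{y\in\Omega}\int e^{\varepsilon\lambda|x-y|}G_\lambda(x-y)W(x)\,dx\le\theta,\tag{3}$$
$$\int W|u|^2\le\theta\int_{\mathbb R^n}\big(|\nabla u|^2+\lambda^2|u|^2\big)\qquad(u\in H^1(\mathbb R^n)).\tag{4}$$

*Proof.* Put $\kappa(\lambda)=\sup_\Omega G_\lambda*W$. By (2), the left side of (3) is at most $(1-\varepsilon)^{1-n/2}\kappa((1-\varepsilon)\lambda)$. Under (B) we have $\sup_\lambda\kappa(\lambda)<1$, so a small $\varepsilon$ works for all $\lambda>0$.

Under (A) alone, take $\varepsilon=\theta=1/2$. It suffices to show that $\kappa(\lambda)\to0$ as $\lambda\to\infty$. The Kato condition bounds the integrals of $W$ over unit cubes uniformly, so $\sup_y\int e^{-|x-y|}W(x)\,dx<\infty$. This settles $n=1$. For $n\ge2$, $0<r<1/2$ and $\lambda\ge2$, monotonicity and (2) give
$$G_\lambda(x)\le Ck_n(x)\mathbf 1_{|x|<r}+C_r\,e^{-(\lambda-2)r/2}e^{-|x|}.$$
Convolve with $W$, let $\lambda\to\infty$, and then let $r\to0$.

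For (4), put $W_N=\min(W,N)$ and $F=W_Nu$. By (3) and $2|u(x)u(y)|\le|u(x)|^2+|u(y)|^2$,
$$(G_\lambda*F,F)_{L^2}\le\theta\int W_N|u|^2 .$$
By Plancherel and Cauchy–Schwarz,
$$\Big(\int W_N|u|^2\Big)^2=(F,u)_{L^2}^2\le(G_\lambda*F,F)_{L^2}\int_{\mathbb R^n}\big(|\nabla u|^2+\lambda^2|u|^2\big).$$
Combine the two inequalities and let $N\to\infty$. ∎

The space $Q$ is dense in $L^2$ and complete for the norm $\|u\|_{H^1}+\|V_+^{1/2}u\|_2$. So (4) shows that $a$ is closed, and that
$$a(u,u)\ge(1-\theta)\|\nabla u\|_2^2-\theta\lambda^2\|u\|_2^2\qquad(\lambda>\lambda_*).\tag{5}$$
Under (B) we may let $\lambda\to0$. Then $A\ge0$. Also $\ker A=\{0\}$, because a function in $H^1(\mathbb R^n)$ with zero gradient vanishes.

## 4. The resolvent inequality

For $\lambda>\lambda_*$ put
$$R=\lambda^2(\lambda^2+A)^{-1}.$$
By (5), $R$ is bounded and self-adjoint on $L^2$. Call $w:\mathbb R^n\to(0,\infty)$ a *weight* if $w(x)\le e^{\varepsilon\lambda|x-y|}w(y)$ for all $x,y$.

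**Lemma 2.** *There are constants $b,C$ such that for all $\lambda>\lambda_*$, all weights $w$ and all $f\in L^1\cap L^2$,*
$$\|wRf\|_1\le b\|wf\|_1,\qquad \|R^nf\|_\infty\le C\lambda^n\|f\|_1,\qquad \|R^nf\|_2\le C\lambda^{n/2}\|f\|_1 .$$

*Proof.* Since $A$ commutes with complex conjugation, we may take $f$ real. Put
$$u=(\lambda^2+A)^{-1}f,\qquad h=|f|+W|u| .$$
By (4) and Cauchy–Schwarz, $h\chi\in L^1$ for every $\chi\in H^1(\mathbb R^n)$.

*Step 1: test the equation.* Let $0\le g\in C_c^\infty(\mathbb R^n)$ and let $\chi=G_\lambda*g$, a nonnegative Schwartz function. The function $\sigma_\delta(t)=t/\sqrt{t^2+\delta^2}$ is smooth, increasing, Lipschitz, and zero at $0$. Hence $\chi\sigma_\delta(u)\in Q$.

Test $(\lambda^2+A)u=f$ with $\chi\sigma_\delta(u)$. Dropping the nonnegative terms $\chi\sigma_\delta'(u)|\nabla u|^2$ and $\chi V_+u\sigma_\delta(u)$, we get
$$\int\sigma_\delta(u)\big(\nabla u\cdot\nabla\chi+\lambda^2u\chi\big)\le\int h\chi .$$
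As $\delta\to0$, the left side tends to $\int(\nabla|u|\cdot\nabla\chi+\lambda^2|u|\chi)$. This equals $\int|u|g$, because $|u|\in H^1(\mathbb R^n)$. The right side is finite and equals $\int(G_\lambda*h)g$. Therefore
$$|u|\le G_\lambda*h\quad\text{a.e.}\tag{6}$$

*Step 2: absorb $W$.* Since $h$ vanishes outside $\Omega$, (6) and (3) give
$$\int wW|u|\le\int h(y)\int w(x)G_\lambda(x-y)W(x)\,dx\,dy\le\theta\int wh .$$
If $\int wh<\infty$, it follows that
$$\|wh\|_1\le(1-\theta)^{-1}\|wf\|_1 .\tag{7}$$
In general, use the weights $w_N=\min(w,Ne^{-\varepsilon\lambda|x|})$. They satisfy $\int w_Nh<\infty$, since $e^{-\varepsilon\lambda|x|}\in H^1(\mathbb R^n)$. Letting $N\to\infty$ proves (7) for $w$.

*Step 3: apply Young's inequality.* By (1), (2), (6) and (7),
$$\|wRf\|_1\le\lambda^2\Big(\int_{\mathbb R^n}e^{\varepsilon\lambda|x|}G_\lambda\Big)\|wh\|_1\le b\|wf\|_1 .$$
Likewise, using (7) with $w=1$,
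$$\|Rf\|_{n'}\le\lambda^2\|G_\lambda\|_{L^{n'}(\mathbb R^n)}\|h\|_1\le C\lambda\|f\|_1 .$$
By duality, $\|R\|_{n\to\infty}\le C\lambda$. By Riesz–Thorin, $\|R\|_{p\to r}\le C\lambda$ whenever $1\le p\le n$ and $1/p-1/r=1/n$. Applying this $n$ times takes $L^1$ to $L^\infty$, which proves the second estimate. The third follows from the first two and $\|v\|_2^2\le\|v\|_1\|v\|_\infty$. ∎

## 5. The multiplier estimate

**Proposition 3.** *For $m\in C_c^\infty(\mathbb R)$, $\lambda>\lambda_*$ and $f\in L^1\cap L^2$,*
$$\|m(\lambda^{-2}A)f\|_1\le C_m\|f\|_1,\qquad\|m(\lambda^{-2}A)f\|_\infty\le C_m\lambda^n\|f\|_1 .$$

*Proof.* We first show that
$$\|e^{itR}R^nf\|_1\le C(1+|t|)^{n/2}\|f\|_1\qquad(t\in\mathbb R).\tag{8}$$
Split $f$ along a grid of cubes of diameter $1/\lambda$. The pieces sum to $f$ in $L^2$, and their $L^1$ norms sum to $\|f\|_1$. By Fatou's lemma we may therefore assume that $f$ is supported in a ball $|x-y|\le1/\lambda$.

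Put $v=e^{itR}R^nf$ and $w(x)=e^{\varepsilon\lambda|x-y|}$. Since $e^{itR}$ is unitary, Lemma 2 gives
$$\|v\|_2\le C\lambda^{n/2}\|f\|_1 .$$
Expanding the exponential, Lemma 2 also gives
$$\|wv\|_1\le\sum_{k\ge0}\frac{|t|^k}{k!}\,b^{k+n}\|wf\|_1\le Ce^{b|t|}\|f\|_1 .$$
Use the first bound and Cauchy–Schwarz on the ball $|x-y|\le\rho/\lambda$, and the second bound outside it. Then
$$\|v\|_1\le C\big(\rho^{n/2}+e^{b|t|-\varepsilon\rho}\big)\|f\|_1 .$$
The choice $\rho=b|t|/\varepsilon$ proves (8).

By (5), $\lambda^{-2}A\ge-\theta>-1$. After multiplying $m$ by a fixed cutoff, we may thus assume that $\operatorname{supp}m\subset(-1,\infty)$. Then $\Phi(z)=z^{-2n}m(z^{-1}-1)$ belongs to $C_c^\infty((0,\infty))$, and
$$m(\lambda^{-2}A)=R^n\,\Phi(R)R^n,\qquad \Phi(R)R^nf=\frac1{2\pi}\int_{\mathbb R}\widehat\Phi(t)\,e^{itR}R^nf\,dt\quad\text{in }L^2 .$$
Pair the integral with functions in $L^2\cap L^\infty$. Since $\widehat\Phi$ decays rapidly, (8) gives $\|\Phi(R)R^nf\|_1\le C_m\|f\|_1$. Now apply Lemma 2 to the remaining factor $R^n$. ∎

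By fixing $\lambda$ and rescaling $m$, the proposition also covers each single operator $m(A)$ with $m\in C_c^\infty(\mathbb R)$. For real $m$, extend $m(A)$ to $L^1$ by continuity, and to $L^\infty$ as the adjoint of this extension. The two extensions agree on $L^1\cap L^\infty$, so they define an operator on $L^1+L^\infty$. The rule $m_1(A)m_2(A)=(m_1m_2)(A)$ persists, and
$$\int m(A)f\;\bar g=\int f\;\overline{m(A)g}\qquad(f\in L^1+L^\infty,\ g\in L^1\cap L^\infty).\tag{9}$$

Apply Proposition 3 with $m(\mu)=\phi_0(\sqrt\mu)$ and $\lambda=2^j$. In the inhomogeneous case, treat $P_0$ and the finitely many $j$ with $2^j\le\lambda_*$ individually. By duality and interpolation,
$$\|P_j\|_{p\to p}\le C,\qquad\|P_j\|_{1\to p}\le C2^{n|j|}\qquad(j\in J,\ 1\le p\le\infty).\tag{10}$$

## 6. Proof of the theorem

All indices $j,k$ now lie in $J$. Put $\widetilde P_j=\sum_{|k-j|\le1}P_k$. The support conditions and the spectral theorem give
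$$P_jP_k=0\ \text{ if }|j-k|>1,\qquad\widetilde P_jP_j=P_j,\qquad\sum_jP_jg=g\ \text{ in }L^2\quad(g\in L^2).\tag{11}$$
In the homogeneous case the last identity uses $A\ge0$ and $\ker A=\{0\}$.

**Lemma 4.** *Let $M\ge0$ be an integer.*

(a) *If $g\in\mathcal T$, then $|g|_M<\infty$, and $\|P_jg\|_r\le C2^{(n-M)|j|}|g|_M$ for $1\le r\le\infty$.*

(b) *If $g\in L^1$, then $P_jg\in\mathcal T$ and $|P_jg|_M\le C_M2^{M|j|}\|P_jg\|_1$.*

(c) *If $g\in\mathcal T$, then $g=\sum_jP_jg$ in $\mathcal T$, and $\|g\|_\infty\le C|g|_{n+1}$.*

*Proof.* (a) Finiteness needs proof only in the inhomogeneous case. For $j\ge1$ we have $P_jg=4^{-jM}m(4^{-j}A)A^Mg$, where $m(\mu)=\mu^{-M}\phi_0(\sqrt\mu)$. So Proposition 3 gives $\|P_jg\|_1\le C_M4^{-jM}\|A^Mg\|_1$. The $L^r$ bound follows from $P_jg=\widetilde P_jP_jg$ and (10).

(b) The function $u=P_jg$ lies in $L^1\cap L^2$, and $u=\widetilde P_ju$. Hence $u$ is in the domain of every power $A^N$, and $A^Nu=(A^N\widetilde P_j)u\in L^1$ by Proposition 3. Thus $u\in\mathcal X$. The estimate follows from (10), because $P_ku=0$ for $|k-j|>1$.

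(c) The series converges absolutely in $L^1$, and its sum is $g$ by (11). Each $P_k$ is continuous on $L^1$, so (b) gives
$$\Big|g-\sum_{|j|\le N}P_jg\Big|_M\le\sum_{|j|>N}|P_jg|_M\le C_M2^{-N}|g|_{M+1}.$$
For the last claim, sum (a) over $j$ with $r=\infty$ and $M=n+1$. ∎

**The functions $P_jf$.** Let $f\in\mathcal T'$. By (b) and (10), $P_j:L^1\to\mathcal T$ is continuous. Hence there is a unique function $P_jf\in L^\infty$ with
$$\int P_jf\;\bar g=\langle f,P_jg\rangle\qquad(g\in L^1).\tag{12}$$
It represents the distribution defined by transposition. By (c), every function $f\in L^1+L^\infty$ defines an element of $\mathcal T'$. By (9), the two meanings of $P_jf$ then agree.

**Independence of the partition.** Let $P_j'$ come from a second partition. The support conditions give $P_j'=\widetilde P_jP_j'=P_j'\widetilde P_j$. For $f\in\mathcal X$, (10) therefore yields
$$P_j'f=\sum_{|k-j|\le1}P_j'(P_kf),\qquad\|P_j'f\|_p\le C\sum_{|k-j|\le1}\|P_kf\|_p .\tag{13}$$
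Taking $p=1$ and exchanging the partitions shows that $\mathcal T$ and its topology do not depend on the partition. By (9) and (12), formula (13) then holds for all $f\in\mathcal T'$. Multiplying by $2^{sj}$ and taking $\ell^q$ norms proves part 1.

**Embeddings and completeness.** Fix an integer $M>n+|s|$. Lemma 4(a) gives $\|g\|_B\le C|g|_M$ for $g\in\mathcal T$. The map $\mathcal T\to B$ is injective because $\langle g,g\rangle=\|g\|_2^2$. Thus $\mathcal T\hookrightarrow B$.

Let $Y$ be the Banach space of sequences $F=(F_j)_{j\in J}$ in $L^p$ with
$$\|F\|_Y=\big\|(2^{sj}\|F_j\|_p)_j\big\|_{\ell^q}<\infty .$$
Write $\mathbf Pf=(P_jf)_j$, so that $\|f\|_B=\|\mathbf Pf\|_Y$. For $F\in Y$ define
$$\langle SF,g\rangle=\sum_j\int F_j\,\overline{\widetilde P_jg}\qquad(g\in\mathcal T).$$
By Hölder's inequality and Lemma 4(a), the series converges absolutely and
$$|\langle SF,g\rangle|\le C\sum_j2^{(|s|+n-M)|j|}\,\|F\|_Y|g|_M\le C\|F\|_Y|g|_M .\tag{14}$$
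So $SF\in\mathcal T'$. From (9), (11) and (12),
$$P_kSF=\sum_{|j-k|\le2}P_k\widetilde P_jF_j .$$
By (10), $S:Y\to B$ is therefore bounded. For $f\in B$ and $g\in\mathcal T$, Lemma 4(c), (11) and (12) give
$$\langle f,g\rangle=\sum_j\langle f,P_j\widetilde P_jg\rangle=\sum_j\int P_jf\;\overline{\widetilde P_jg}.$$
That is, $f=S\mathbf Pf$.

Now (14) gives $|\langle f,g\rangle|\le C\|f\|_B|g|_M$. Hence $\|\cdot\|_B$ is a norm and $B\hookrightarrow\mathcal T'$. This proves part 2.

If $(f_N)$ is Cauchy in $B$, then $\mathbf Pf_N$ converges to some $F$ in $Y$. Hence $f_N=S\mathbf Pf_N\to SF$ in $B$. This proves part 3. ∎

## 7. Two remarks

**Representatives.** An element of $\mathcal Z'$ can be represented by more than one function. For example, constants represent $0$ when $\Omega=\mathbb R^n$ and $V=0$. Formula (12) makes a canonical choice. If $F\in L^p$ is any representative of the distribution $P_jf$, then testing with $\widetilde P_jg$ shows that the canonical one equals $\widetilde P_jF$. So $\|P_jf\|_p\le C\|F\|_p$. Taking the infimum over representatives would therefore define the same space, with an equivalent norm.

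**The constant $4\gamma_n$ cannot be increased.** Let $n\ge3$, $\Omega=\mathbb R^n$ and $c>1$. Take $V=-W$, where $W$ is a multiple of the indicator of the shell $1<|x|<1+\delta$. Normalize it so that $U=G_0*W$ satisfies $U(0)=c$.

By Newton's theorem, $\sup U=c$, so the supremum in (B) equals $4c\gamma_n$. The same theorem gives $U\ge c(1+\delta)^{2-n}>1$ on the shell if $\delta$ is small. Thus
$$\int|\nabla U|^2=\int WU<\int WU^2 .$$
Cutting $U$ off at a large radius $\rho$ changes the left side by $O(\rho^{2-n})$, so $A$ has negative spectrum.

Choose $m\in C_c^\infty((-\infty,0))$ and $f\in L^1\cap L^2$ with $g=m(A)f\ne0$. Then $g\in\mathcal X$ by Proposition 3, and $\phi_j(\sqrt A)g=0$ for all $j\in\mathbb Z$. So $g$ is a nonzero element of $\mathcal Z$ whose homogeneous Besov norm is zero, and the theorem fails.
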